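# A nonlinear Landau criterion for resonantly driven microcavity polaritons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical velocity of a polariton fluid is usually obtained by linearizing around a uniform flow, or from a hydrodynamic approximation for a particular obstacle. We prove a criterion for the full driven-dissipative Gross-Pitaevskii equation. It holds for a plane-wave pump, any loss rate, and repulsive obstacles of any shape, size and height. Let $v$ be the flow speed, $gn_0$ the interaction shift and $\Delta$ the blue detuning from the pumped mode. If $mv^2/2\hbar+\Delta<\frac{23}{27}gn_0$, there is a stable vortex-free flow, with an exponentially localized wake and a drag that vanishes with the loss rate. If $mv^2/2\hbar+\Delta<0.748\,gn_0$, every initial state relaxes to this flow. The latter constant cannot be raised above $3/4$. We also obtain two exact thresholds. Without an obstacle, the uniform flow attracts all states precisely when the pump lies outside the bistability loop. In any potential landscape, the blue detuning above which some pump profile can prevent relaxation to a unique state is $\sqrt3$ times the field decay rate.

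## 1. Introduction

A quantum fluid can serve as a simulator only if one knows where its flow is steady and where it can become turbulent. Polaritons in semiconductor microcavities are attractive in this respect, because a resonant laser sets both their density and their velocity. Their use for simulating superfluidity and turbulence is reviewed by Boulier et al. [1].

That review relies on two criteria. The first is the Landau criterion, obtained from the Bogoliubov dispersion [2] and tested in Ref. [3]. It assumes a weak obstacle [4]. The second is the estimate $v^2=\frac{2}{11}c_s^2$ for a large cylinder, with $c_s$ the speed of sound. It is taken from the hydrodynamics of a fluid without pump or losses [5].

Later work addressed strong obstacles under the pump. Pigeon and Aftalion [6] adapted the hydrodynamic argument, neglecting the quantum pressure, and compared it with simulations. Hakim, Pigeon and Aftalion [7] found in one dimension that an obstacle can switch its whole wake to the low-density state, through a transition that Bogoliubov theory cannot detect. These studies are numerical or asymptotic and concern particular obstacles. To our knowledge, no condition has been proved to guarantee steady, vortex-free flow past an arbitrary obstacle. We derive one here.

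Section 2 introduces the model. Section 3 gives an energy balance for perturbations of any amplitude. In Section 4 it yields two exact thresholds for relaxation to a unique state. Section 5 treats the flow past an obstacle and contains the main results, Results 4 to 6.

## 2. The driven polariton fluid

### 2.1 Gross-Pitaevskii equation

We use the lower-polariton equation of Ref. [1], with a potential $V$ added. We set $\hbar=m=1$, work in the frame rotating at the laser frequency, and absorb $\sqrt g$ into the field, so that $|\psi|^2$ is the interaction shift:

$$
i\partial_t\psi=(H-\omega-i\gamma+|\psi|^2)\psi-F(\mathbf x),\qquad H=H_0+V,\qquad H_0=-\tfrac12\nabla^2. \tag{1}
$$

Here $\gamma>0$ is the field decay rate and $\omega$ is the laser frequency measured from the bottom of the branch. For $V=0$ and constant $F$, this is the defocusing Lugiato-Lefever equation [8].

The fluid fills a periodic box of any size, in one or two dimensions. The functions $V$ (real) and $F$ are smooth. We write $\langle a,b\rangle=\int\bar a b$ and $\|a\|^2=\langle a,a\rangle$. Inequalities between operators refer to their quadratic forms.

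Initial data are taken in the Sobolev space $W^{2,2}$. The standard argument of Ref. [9] then gives a unique solution for all $t\ge0$, continuous in $W^{2,2}$ and continuously differentiable in $L^2$.

A stationary state $u$ is called *stable* if every solution starting close enough to it in $W^{1,2}$ converges to it exponentially in that norm. It is *globally attracting* if every solution does so. A globally attracting state excludes all other stationary states and all periodic or chaotic regimes.

### 2.2 Bistability

For a plane-wave pump $F=F_0e^{i\mathbf k\cdot\mathbf x}$ compatible with the box, set

$$
I=|F_0|^2>0,\qquad v=|\mathbf k|,\qquad \Delta=\omega-v^2/2 .
$$

Thus $\Delta=-\delta$ in the notation of Ref. [1]. The uniform flows are $u_0=F/(n_0-\Delta-i\gamma)$, where $n_0=|u_0|^2$ solves

$$
J(n_0)=I,\qquad J(\nu)\equiv\nu\,[(\nu-\Delta)^2+\gamma^2]. \tag{2}
$$

From now on $n_0$ is the largest root and $c_s=\sqrt{n_0}$. We have

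$$
J(\nu)-I=(\nu-n_0)\,[\nu^2+(n_0-2\Delta)\nu+(n_0-\Delta)^2+\gamma^2].
$$

The discriminant of the bracket is $-4n_0\mu_0$, with

$$
\mu_0=\tfrac34n_0+\gamma^2/n_0-\Delta. \tag{3}
$$

All real roots of $J=I$ are positive. Hence $\mu_0>0$ means that the pump lies strictly outside the bistability loop. If $\mu_0\le0$ there are several uniform flows, except at the cusp, where the root is triple.

### 2.3 Bogoliubov dispersion

For $n_0\ge\Delta$, small perturbations of $u_0$ have frequencies [2]

$$
\mathbf q\cdot\mathbf k\pm\sqrt{(q^2/2+n_0-\Delta)(q^2/2+3n_0-\Delta)}-i\gamma .
$$

Minimizing the square root divided by $q$ gives the Landau velocity for weak obstacles,

$$
v_L^2=2n_0-\Delta+\sqrt{(n_0-\Delta)(3n_0-\Delta)}. \tag{4}
$$

It equals $c_s$ at the sonic point $n_0=\Delta$.

## 3. Relaxation of large perturbations

### 3.1 Energy balance

Energy equations are a standard tool for bounding the attractor of damped Schrödinger equations [10]. Here we measure the energy relative to a stationary state $u$, which removes the pump from the balance. Define

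$$
n=|u|^2,\qquad w=\psi-u,\qquad \sigma=|\psi|^2-n,\qquad A=H-\omega+n .
$$

Subtracting the equations for $\psi$ and $u$ gives, without approximation,

$$
\partial_tw=-iX-\gamma w,\qquad X=Aw+\sigma\psi .
$$

Since $\partial_t\sigma=2\,\mathrm{Re}(\bar\psi\,\partial_tw)$, it follows that

$$
\frac{d}{dt}\Big[\langle w,Aw\rangle+\tfrac12\|\sigma\|^2\Big]=2\,\mathrm{Re}\langle X,\partial_tw\rangle=-2\gamma\,\mathrm{Re}\langle w,X\rangle,
$$

$$
\frac{d}{dt}\|w\|^2=2\,\mathrm{Im}\langle w,X\rangle-2\gamma\|w\|^2 .
$$

Write $\bar wu=\alpha+i\beta$ with $\alpha,\beta$ real. Then

$$
\alpha^2+\beta^2=n|w|^2,\qquad \sigma=2\alpha+|w|^2,\qquad \bar w\psi=\sigma-\alpha+i\beta .
$$

For a real parameter $s$, set

$$
B=A+s\gamma,\qquad L_s=\langle w,Bw\rangle+\tfrac12\|\sigma\|^2 .
$$

The two balances combine into

$$
\frac{dL_s}{dt}=-2\gamma\Big[\langle w,Bw\rangle+\|\sigma\|^2-\int\sigma(\alpha+s\beta)\Big]. \tag{5}
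$$

### 3.2 A stability criterion

Let $\kappa=(1+s^2)/4$, and suppose that

$$
K_s\equiv B-\kappa n=H-\omega+s\gamma+\frac{3-s^2}{4}\,n\ \ge\ \mu>0. \tag{6}
$$

Put $N=\kappa\max n$ and $\theta=\sqrt{N/(N+\mu)}<1$. From $B\ge\mu+\kappa n$ we get $\kappa n\le\theta^2B$. Moreover $|\alpha+s\beta|\le2\sqrt{\kappa n}\,|w|$. Therefore

$$
\Big|\int\sigma(\alpha+s\beta)\Big|\le2\theta\,\|\sigma\|\,\langle w,Bw\rangle^{1/2}\le\theta\big(\|\sigma\|^2+\langle w,Bw\rangle\big).
$$

Equation (5) now gives

$$
L_s(t)\le L_s(0)\,e^{-2\gamma(1-\theta)t}.
$$

Since $B\ge\mu$ and $B-H_0$ is bounded, $\langle w,Bw\rangle$ is equivalent to the squared $W^{1,2}$ norm of $w$. Every perturbation therefore decays exponentially.

Suppose instead only that $A\ge\mu>0$. For $s=0$, the bracket in Eq. (5) equals $L_0+\frac12\int\sigma|w|^2$. By the Cauchy-Schwarz inequality and the embedding $W^{1,2}\subset L^4$, the last term is at most $CL_0^{3/2}$ in modulus. Hence

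$$
dL_0/dt\le-2\gamma L_0\big(1-C\sqrt{L_0}\big),
$$

and small perturbations decay exponentially.

**Result 1.** *A stationary state is stable if $A\ge\mu$ for some $\mu>0$. It is globally attracting if Eq. (6) holds for some real $s$.*

## 4. Exact thresholds for relaxation to a unique state

For the one-dimensional Lugiato-Lefever equation, Mandel and Reichel [11] excluded nonconstant stationary states for large detunings. Gasmi et al. [12] proved uniqueness of the stationary state for general pumps, provided the pump is weak or the modulus of the detuning exceeds a pump-dependent bound. Those results cover both signs of the nonlinearity. For repulsive interactions, Result 1 gives exact thresholds and controls the time evolution as well.

### 4.1 Uniform flow

Take $V=0$ and a plane-wave pump. The substitution $\psi=e^{i\mathbf k\cdot\mathbf x}\tilde\psi(\mathbf x-\mathbf kt,t)$ reduces Eq. (1) to the case $\mathbf k=0$, $\omega=\Delta$. For the uniform state and $s=2\gamma/n_0$, Eq. (6) then reads

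$$
K_s=H_0+\mu_0,
$$

with the same $\mu_0$ as in Eq. (3). The uniform flow is thus globally attracting when $\mu_0>0$. When $\mu_0\le0$, away from the cusp, a second uniform flow exists and no state can be globally attracting.

**Result 2.** *Let $V=0$, with a plane-wave pump that is not at the cusp. At any velocity and in any box, the uniform flow is globally attracting if and only if Eq. (2) has a single real root.*

In particular, a uniform pump outside the loop sustains no stationary or travelling soliton, vortex or pattern. This agrees with the observation that vortex streams disappear when the support beam leaves the bistable range [1,13].

### 4.2 Arbitrary landscapes and pump profiles

Now let $V$ and $F$ be arbitrary, and let $E_0$ be the lowest eigenvalue of $H$.

A stationary state always exists, by Schaefer's fixed-point theorem, used as in Ref. [12]. Indeed, the map $T(u)=(H-\omega-i\gamma)^{-1}(F-|u|^2u)$ is continuous and compact on $W^{1,2}$. If $u=\lambda T(u)$ with $0\le\lambda\le1$, then

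$$
\langle u,(H-\omega-i\gamma)u\rangle+\lambda\int|u|^4=\lambda\langle u,F\rangle .
$$

The imaginary part gives $\|u\|\le\|F\|/\gamma$. The real part then bounds $\|\nabla u\|$ uniformly in $\lambda$, as the theorem requires.

For $s=\sqrt3$, the unknown density drops out of Eq. (6):

$$
K_{\sqrt3}\ge E_0-\omega+\sqrt3\,\gamma .
$$

This value reflects a sector property of the cubic nonlinearity that is known from the complex Ginzburg-Landau equation [14]. Result 1 now gives global attraction whenever $\omega<E_0+\sqrt3\gamma$.

Conversely, let $\omega>E_0+\sqrt3\gamma$. Choose a real ground state $h\neq0$ of $H$, small enough that $\omega-E_0-h^2>\sqrt3\gamma$ everywhere. For any complex function $a$, the fields $u_\pm=a\pm h$ satisfy

$$
|u_+|^2u_+-|u_-|^2u_-=2h\,(2|a|^2+a^2+h^2).
$$

They are therefore stationary under the same pump if

$$
2|a|^2+a^2=\omega-E_0-h^2+i\gamma .
$$

Set $a^2=\xi+i\gamma$ with $\xi$ real. The function $\xi\mapsto2\sqrt{\xi^2+\gamma^2}+\xi$ is a diffeomorphism from $(-\gamma/\sqrt3,\infty)$ onto $(\sqrt3\gamma,\infty)$, so a smooth solution $a(\mathbf x)$ exists. The required pump is $F=(H-\omega-i\gamma+|u_+|^2)u_+$.

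**Result 3.** *Fix any potential $V$. If $\omega-E_0<\sqrt3\gamma$, every pump profile, of any intensity, has a globally attracting state. If $\omega-E_0>\sqrt3\gamma$, some pump profile has at least two stationary states.*

Patterning the cavity or shaping the beam thus cannot produce multistability, self-pulsing or turbulence below the single-mode bistability threshold.

## 5. Superfluid flow past an arbitrary obstacle

We return to a plane-wave pump and assume only that $V\ge0$. For the conservative equation, vortex-free flows past an obstacle have been constructed in the limit of small healing length [15]. In the driven fluid, phase locking by the pump allows a construction with no small parameter.

### 5.1 Phase locking

Choose a trial density $\nu>0$ such that

$$
p\equiv\frac{J(\nu)}{I}\le1,\qquad \mu\equiv\nu\Big(1-\frac{4p}{27}\Big)-\Delta-\frac{v^2}{2}>0. \tag{7}
$$

Introduce the reference wave $b=F/(\nu-\Delta-i\gamma)$. Its modulus $R$ is constant, with $R^2=\nu/p$. With $u=b+z$ and $n=|b+z|^2$, the stationary equation becomes

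$$
(H_0-i\gamma)z+G(\mathbf x,z)=0,\qquad G=(V+n-\omega)(b+z)-(\nu-\omega)b. \tag{8}
$$

We look for a solution in the disc $|z|\le R$, following the idea of invariant regions for reaction-diffusion systems [16]. The disc is chosen so that the value $u=0$ lies on its boundary.

Write $z=\rho\hat z$, with $\rho=|z|$ and $\hat z=e^{i\phi}b/R$. Set $y=1+\cos\phi\ge0$. Since $\mathrm{Re}[\bar{\hat z}(b+z)]=Ry-(R-\rho)$, we find

$$
\mathrm{Re}(\bar{\hat z}G)+(V+n-\omega)(R-\rho)=R\,[\nu-\omega+y(V+n-\nu)]. \tag{9}
$$

The obstacle enters the right-hand side only through the nonnegative term $yV$. The remaining term obeys

$$
y(\nu-n)\le\tfrac{4}{27}\,p\nu. \tag{10}
$$

To prove this, use $n=R^2+\rho^2+2R\rho\cos\phi$. If $\cos\phi\ge0$, then $n\ge R^2\ge\nu$ and Eq. (10) holds. Otherwise $y<1$ and $n\ge R^2\sin^2\phi=R^2y(2-y)$. Putting $y=p\tau$ gives

$$
y(\nu-n)\le p\nu\,\tau\,[1-\tau(2-y)].
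$$

For $\tau\ge1$ this is negative. For $\tau\le1$ we use $y\le\tau$ and obtain the bound $p\nu\,\tau(1-\tau)^2\le\frac4{27}p\nu$. This proves Eq. (10). The right-hand side of Eq. (9) is therefore at least $R\mu$.

In particular, $\mathrm{Re}(\bar zG)\ge R^2\mu$ on the circle $|z|=R$. By uniform continuity, $\mathrm{Re}(\bar zG)\ge R^2\mu/2$ on some annulus $R'\le|z|\le R$ with $R'<R$. Let $G_*$ be the maximum of $|G|$ for $|z|\le R$. For $M>0$,

$$
|z-G/M|^2\le
\begin{cases}
R^2-R^2\mu/M+G_*^2/M^2, & R'\le|z|\le R,\\
(R'+G_*/M)^2, & |z|\le R'.
\end{cases}
$$

Thus $|Mz-G|\le MR$ on the whole disc when $M$ is large. The heat kernel is positive with unit integral, so

$$
(H_0+M-i\gamma)^{-1}=\int_0^\infty e^{-(M-i\gamma)t}e^{-tH_0}\,dt
$$

has norm at most $1/M$ on continuous functions. Consequently the continuous map

$$
z\mapsto(H_0+M-i\gamma)^{-1}\,[Mz-G(\cdot,z)]
$$

preserves the set of continuous functions with $|z|\le R$. It is compact, because its image is bounded in $W^{2,2}$. Schauder's theorem gives a fixed point. This fixed point solves Eq. (8), and it is smooth by elliptic regularity.

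### 5.2 Absence of vortices and stability

Consider the Lipschitz function $\Phi=R-\rho$, which lies between $0$ and $R$. Kato's inequality [17] states that

$$
\nabla^2|z|\ge\mathrm{Re}(\bar{\hat z}\,\nabla^2z)
$$

in the weak sense. The choice of $\hat z$ where $z=0$ is immaterial, since $\nabla^2z=0$ almost everywhere on that set.

We apply it to Eq. (8). The loss term drops out because $\mathrm{Re}(i\gamma\bar{\hat z}z)=0$, leaving $H_0\Phi\ge\mathrm{Re}(\bar{\hat z}G)$. With Eqs. (9) and (10),

$$
A\Phi\ \ge\ R\,[\nu-\omega+y(n-\nu)]\ \ge\ R\mu. \tag{11}
$$

For large $M$ this implies $(H_0+M)\Phi\ge R\mu$. The maximum principle then gives $\Phi\ge R\mu/M>0$. Hence $|u-b|<|b|$ everywhere.

We next use the classical ground-state substitution. For smooth $w$, test Eq. (11) against $|w|^2/\Phi$ and use

$$
\nabla\Phi\cdot\nabla(|w|^2/\Phi)=|\nabla w|^2-\Phi^2|\nabla(w/\Phi)|^2 .
$$

This gives

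$$
\langle w,Aw\rangle\ge R\mu\int\frac{|w|^2}{\Phi}\ge\mu\|w\|^2. \tag{12}
$$

By density $A\ge\mu$, and Result 1 applies.

**Result 4.** *If Eq. (7) holds for some $\nu$, then for every $V\ge0$ there is a stable stationary flow. It has no zeros, and its phase differs from that of the plane wave $b$ by less than $\pi/2$ everywhere. In particular, taking $\nu=n_0$, this is true when*

$$
\frac{v^2}{2}+\Delta<\frac{23}{27}\,n_0. \tag{13}
$$

### 5.3 Absence of turbulence

A stable flow could still coexist with a turbulent one. To exclude this, take $\nu=n_0$, so that $b=u_0$ and $R^2=n_0$. With $r=\rho/R\in[0,1]$, the density is $n=n_0(1+r^2+2r\cos\phi)$.

Since $K_0=A-n/4$, the first inequality in Eq. (11) gives $K_0\Phi\ge R\,(n_0Q-\omega)$, where

$$
\begin{aligned}
Q&=1+(1+\cos\phi)(r^2+2r\cos\phi)-\tfrac14(1-r)(1+r^2+2r\cos\phi)\\
&=\frac34+2r\Big[\cos\phi+\frac38(1+r)\Big]^2+\frac{-r+6r^2-r^3}{32}.
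\end{aligned}
$$

On $[0,1]$ we have $-r+6r^2-r^3\ge-r+5r^2\ge-1/20$. Hence $Q\ge\frac34-\frac1{640}$.

If $\omega<(\frac34-\frac1{640})n_0$, then Eq. (13) holds and the flow of Result 4 exists. The argument leading to Eq. (12) gives $K_0\ge(\frac34-\frac1{640})n_0-\omega>0$. By Result 1, the flow is globally attracting.

The constant is close to optimal. Take $V=0$, $v=0$, and any ratio $\Delta/n_0$ strictly between $3/4$ and $1$. The function $J$ increases on $\nu>\Delta$, so $n_0$ is indeed the largest root. For small $\gamma$, Eq. (3) gives $\mu_0<0$, and there are several stationary states.

**Result 5 (nonlinear Landau criterion).** *Suppose that*

$$
\boxed{\ \frac{v^2}{2}+\Delta<\Big(\frac34-\frac1{640}\Big)\,n_0\ } \tag{14}
$$

*Then, for every $\gamma>0$, every $V\ge0$ and every box, all solutions of Eq. (1) converge exponentially to a single vortex-free stationary flow. The statement is false if the constant is replaced by any number larger than $3/4$.*

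### 5.4 Wake and drag

We now assume only Eq. (7), and let $u$ be the flow of Result 4. Suppose that $V$ vanishes outside a disc $S$ (an interval in one dimension), and let $\ell(\mathbf x)$ be the distance to $S$.

Since $J(\nu)\le I$, we have $n_0\ge\nu$. Hence $A_0=H_0-\omega+n_0\ge\mu$. Also $n_0-\Delta\ge\nu-\Delta\ge\mu$, so $R$ and $\sqrt{n_0}$ are at most $\sqrt I/\mu$. The disturbance $\zeta=u-u_0$ thus obeys $|\zeta|\le3\sqrt I/\mu$. It solves

$$
\Big(H_0-\omega-i\gamma+\frac{n+n_0}{2}\Big)\zeta+\frac{n-n_0}{2}(u+u_0)+Vu=0. \tag{15}
$$

Following Agmon's method [18], we multiply by $\chi^2\bar\zeta$, with $\chi=\sinh(\sqrt\mu\,\ell)$, and integrate the real part. We have $\chi V=0$. The middle term contributes $\frac12\int\chi^2(n-n_0)^2\ge0$. Therefore

$$
\mu\|\chi\zeta\|^2\le\big\langle\chi\zeta,\tfrac12(A+A_0)\chi\zeta\big\rangle\le\tfrac12\|\zeta\nabla\chi\|^2\le\frac\mu2\int(1+\chi^2)|\zeta|^2 .
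$$

With $Y=1+\chi^2=\cosh^2(\sqrt\mu\,\ell)$, this says $\int(Y-2)|\zeta|^2\le0$. Since $Y>4$ when $\sqrt\mu\,\ell>2$,

$$
\int Y|\zeta|^2\le\int(4-Y)|\zeta|^2\le\frac{27I}{\mu^2}\,\big|\{\ell\le2/\sqrt\mu\}\big|. \tag{16}
$$

The last factor is the area (or length) of a fixed neighbourhood of $S$.

To bound the gradient, let $\eta=\min(\ell,1)$ and $\tilde\zeta=u-\eta u_0$, so that $Vu=V\tilde\zeta$. Test Eq. (15) against $\tilde\zeta$ and drop the term $\int V|\tilde\zeta|^2\ge0$. The bounds on $u$ and $u_0$ give

$$
\mathrm{Re}\langle\nabla\tilde\zeta,\nabla\zeta\rangle\le C\|\zeta\|\,\|\tilde\zeta\| .
$$

The difference $\tilde\zeta-\zeta=(1-\eta)u_0$ is bounded in $W^{1,2}$ independently of $V$ and of the box. Together with Eq. (16), this bounds $\|\nabla\zeta\|$ in the same way.

The force on the obstacle is $\mathbf f=\int n\nabla V$. For weak obstacles, a residual drag proportional to $\gamma$ is known from linear response [19], and its relation to momentum balance is discussed in Ref. [20]. To treat the general case, write $u=e^{i\mathbf k\cdot\mathbf x}U$, multiply the equation for $U$ by $\nabla\bar U$, and integrate the real part. Only the potential and loss terms survive:

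$$
\mathbf f=-2\gamma\int\mathrm{Im}(\bar U\nabla U).
$$

Subtracting a constant from $U$ does not change this integral. We may therefore replace $U$ by $e^{-i\mathbf k\cdot\mathbf x}\zeta$, which gives

$$
|\mathbf f|\le2\gamma\|\zeta\|\,\big(\|\nabla\zeta\|+v\|\zeta\|\big).
$$

Finally, lowering $\gamma$ at fixed $\nu,\Delta,v,I$ preserves Eq. (7) and increases $\mu$. All the bounds above are thus uniform as $\gamma\to0$.

**Result 6.** *Under Eq. (7), for $V\ge0$ supported in $S$, the flow of Result 4 satisfies*

$$
\int e^{2\sqrt\mu\,\ell}\,|u-u_0|^2\le C,\qquad|\mathbf f|\le C\gamma .
$$

*The constant $C$ does not depend on the box or on the profile and height of $V$. It stays bounded as $\gamma\to0$ at fixed $S,\nu,\Delta,v,I$.*

This flow has no Cerenkov wake, even as the losses vanish, and no switched wake of the kind found in Ref. [7]. It is superfluid in the operational sense of Ref. [1]. We make no claim about the superfluid fraction, which is a separate question for a phase-locked fluid [21].

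### 5.5 Comparison with earlier criteria

In physical units, Eq. (14) reads

$$
v^2<\frac{479}{320}\,c_s^2-\frac{2\hbar\Delta}{m}.
$$

At $\Delta=0$ it excludes turbulence for all repulsive obstacles up to $v=1.22\,c_s$. Equation (13) gives a stable flow up to $1.30\,c_s$, while the weak-obstacle value from Eq. (4) is $1.93\,c_s$. Whenever $n_0>1.53\,\Delta$, the velocity guaranteed by Eq. (14) exceeds the value $\sqrt{2/11}\,c_s$ estimated for a cylinder in an unpumped fluid. For $\gamma\ll\Delta$ and slow flow, Eq. (14) holds as soon as the intensity is about 2% above the upper edge of the bistability loop.

Results 4 and 6 also apply inside the loop. For $\Delta\ge6\gamma$, the choice $\nu=\Delta+\gamma$ satisfies Eq. (7) whenever

$$
\frac{v^2}{2}<\gamma-\frac{8\gamma^2(\Delta+\gamma)^2}{27\,I}.
$$

At $\Delta=10\gamma$, for example, the loop covers $10\lesssim I/\gamma^3\lesssim152$. A nonzero critical velocity, common to all repulsive obstacles, is then guaranteed for $I/\gamma^3\ge36$.

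## 6. Conclusion and perspectives

An exact energy balance reduces the nonlinear stability of a driven polariton fluid to the positivity of a scalar Schrödinger operator. This identifies the bistability loop and the detuning $\sqrt3\gamma$ as exact thresholds. Combined with a pointwise bound on the field, it gives a superfluidity criterion that holds for all repulsive obstacles, loss rates and initial states, with a constant within about 0.2% of the best possible.

The results concern the mean-field equation with parabolic dispersion. The obstacle criteria are sufficient conditions, and the near-optimality of Eq. (14) is established at $v=0$ and small $\gamma$. A given obstacle may remain free of vortices at higher speeds. The criteria also require $v^2/2<n_0-\Delta$, so they do not cover the sonic point, near which many experiments operate. Finding the exact worst-case velocity at each pump intensity remains open, as does the extension of Eq. (5) to include quantum noise.
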